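\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{conv}[lemma]{Convention}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spheres in asymptotic cones of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
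We show that if $0$ is in the relative interior of a $k$-simplex of principal weights of a real triangulable Lie group, with $k\geq 2$, then the $k$-th homotopy and homology groups of each of its asymptotic cones contain $\Z^{\N}$. In particular, these groups have the cardinality of the continuum for the least $k$ such that the $k$-SOL obstruction holds. This answers a question of A. Velut~\cite{Ve}.
\end{abstract}

\section*{Introduction}
\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary: 20F69 Secondary: 22E25, 55Q52, 20F65 \newline Keywords: asymptotic cone, solvable Lie group, SOL obstruction, homotopy group}

Asymptotic cones appeared in Gromov's work on polynomial growth~\cite{Gr1} and were defined in general in~\cite{vDW}. Their homotopy groups are quasi-isometry invariants, and they reflect filling properties of the group. For example, simple connectivity of all cones forces the Dehn function to be polynomially bounded~\cite{Gr2}, and there are similar results in higher dimension~\cite{Ri}.
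\par
Every connected Lie group, and hence every polycyclic group, is quasi-isometric to a \emph{real triangulable} Lie group, that is, a closed connected group of real triangular matrices~\cite[Lemma 3.A.1]{CT2}. Such a group $G$ has an exponentially distorted nilpotent normal subgroup $E$, its exponential radical. The weights of $G$ on $E/[E,E]$ are called \emph{principal}, and their relative position governs much of the geometry of $G$. Following~\cite{Ve}, we say that $G$ has the \emph{$k$-SOL obstruction} if $0$ is in the convex hull of $k+1$ principal weights.
\par
The case $k=1$ is well studied. The condition goes back to Abels~\cite{Ab}, and Cornulier and Tessera showed that it makes the Dehn function exponential~\cite{CT2}. Burillo proved that the fundamental group of the cone of SOL contains that of the Hawaiian earring~\cite{Bu}. Velut recently extended this to all groups with the $1$-SOL obstruction, and showed that the first homology of their cones contains the Baer--Specker group $\Z^\N$~\cite{Ve}. He then asked, in the open questions closing his introduction, whether the homotopy and homology groups of degree $k$ of the cone are very large, say of cardinality $2^{\aleph_0}$, when $k$ is minimal such that $G$ has the $k$-SOL obstruction.
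\par
When $E$ is abelian, $k+1$ commuting root vectors span an octahedral $k$-sphere in the cone, as in the familiar case of $\R^{k+1}\rtimes\R^k$. In general the faces of this octahedron do not match. For $k=1$ Velut closes up the loop using iterated commutators. For larger $k$ there is a further difficulty: the cone need not be $(k-1)$-connected, so that cycles do not automatically give spheres. For instance, there are groups without the $1$-SOL obstruction whose cones are not simply connected~\cite{CT1}, and one can multiply them by $\R^3\rtimes\R^2$.

\subsection*{Main results}

We answer Velut's question affirmatively. In fact minimality is not needed, as every simplex of principal weights around the origin contributes in its own dimension.

\begin{thm}\label{main:thm}
Let $G$ be a real triangulable Lie group and let $k\geq 2$. Suppose that $0$ is in the relative interior of a $k$-dimensional simplex whose vertices are principal weights of $G$. Then, for each asymptotic cone $\Cone(G)$, the group $\pi_k(\Cone(G))$ has a subgroup isomorphic to $\Z^\N$ which the Hurewicz map embeds in $H_k(\Cone(G);\Z)$.
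\end{thm}

\begin{cor}\label{main:cor}
Let $k\geq 1$ be minimal such that $G$ has the $k$-SOL obstruction. Then $\pi_k(\Cone(G))$ and $H_k(\Cone(G);\Z)$ have cardinality $2^{\aleph_0}$, for each asymptotic cone of $G$.
\end{cor}

The case $k=1$ of the corollary is due to Velut. He also asked about the growth of higher filling functions, and we do not address that question.
\par
The theorem may apply to several $k$ at once. For example, if the principal weights are $(1,0),(-1,0),(0,1),(-1,-1)$, then $\pi_1$ is large by~\cite{Ve} and $\pi_2$ is large by Theorem~\ref{main:thm}.
\par
We will construct the spheres in a model for part of the cone. The model is a coset complex $X$ of a nilpotent group, glued from copies of $\R^k$, and it is simply connected thanks to a theorem of Abels, Cornulier and Tessera. The main step is the following description of its homology below degree $k$ (see Theorem~\ref{small:thm}, which holds for a general class of coset complexes, and Proposition~\ref{sharp:prop}).

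\begin{thm}
For $1\leq p<k$, the module $H_p(X;\Q)$ has a finite filtration such that, on each factor, at most $p-1$ of the $k+1$ generators of the nilpotent group act non-trivially.
\end{thm}

This bound behaves well under tensor products. It implies that the obstruction to representing a $k$-cycle by a sphere is killed by a product of elements $x-1$, with $x$ a generator. On the other hand, there is a $k$-cycle which survives in the cone after multiplication by any such product.

\section{Lie groups and nilpotent groups}

In this section we collect the background that we will use. We refer to~\cite{Co,CT2} for details.

\begin{conv}
Throughout the paper $G$ is a real triangulable Lie group with a left-invariant Riemannian metric, and $|g|$ is the distance from $g$ to the identity. We denote by $L$ various constants. Homology has rational coefficients unless stated otherwise.
\end{conv}

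\subsection{Weights}
Fix a Cartan subalgebra $\fh$ of the Lie algebra $\fg$ of $G$, and write $\fg=\bigoplus\fg_\alpha$ for the decomposition into generalized eigenspaces of $\fh$, so that $\fg_0=\fh$. Each weight $\alpha$ extends to a character of $\fg$, which integrates to a homomorphism $\alpha:G\to\R$. The spaces $\fg_\alpha$ with $\alpha\neq 0$ generate a nilpotent ideal $\fe$, the Lie algebra of the exponential radical $E$. The principal weights are those occurring in $\fe/[\fe,\fe]$, and they are non-zero.
\par
We need two standard length estimates, see~\cite{Gu1,Gu2,Os}.
\par
$(L_1)$ If $Y\in\fe$, then $|\exp Y|\leq L\log(2+\|Y\|)$.
\par
$(L_2)$ If $Y=\sum_i Y_i$ with $Y_i$ in the $i$-th term of the lower central series of $\fh$, then $|\exp Y|\leq L(1+\sum_i\|Y_i\|^{1/i})$.

\begin{lemma}\label{cocycle:lem}
For each principal weight $\alpha$ there are $\zeta\in\fg_\alpha$, a linear form $\phi$ on $\fg$ and a continuous map $c:G\to\R$ such that
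\begin{enumerate}
\item $\phi(\zeta)=1$, and $\phi$ vanishes on $[\fe,\fe]$ and on $\fg_\beta$ for $\beta\neq\alpha$,
\item $c(gg')=c(g)+e^{\alpha(g)}c(g')$,
\item $c=0$ on $\exp\fh$, and $c(\exp Y)=\phi(Y)$ for $Y\in\fe$,
\item $|c(g)|+e^{\alpha(g)}\leq e^{L|g|+L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Engel's theorem, the $\alpha$-component of $\fe/[\fe,\fe]$ has a one-dimensional quotient $\fh$-module. This gives $\phi$ and $\zeta$ as in $(1)$ with $\phi([H,Y])=\alpha(H)\phi(Y)$ for $H\in\fh$. Checking on weight spaces, we get
$$\phi([Y,Y'])=\alpha(Y)\phi(Y')-\alpha(Y')\phi(Y)$$
for all $Y,Y'\in\fg$. As $G$ is simply connected, this integrates to a representation $g\mapsto\left(\begin{smallmatrix}e^{\alpha(g)}&c(g)\\0&1\end{smallmatrix}\right)$. Properties $(2)$ and $(3)$ follow, and $(4)$ holds because the operator norm is submultiplicative.
\end{proof}

\subsection{Asymptotic cones}
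Fix a non-principal ultrafilter $\omega$ on $\N$ and real numbers $d_n\to\infty$. The asymptotic cone $\Cone(G)$ is the set of sequences $(g_n)$ with $|g_n|=O(d_n)$, endowed with the pseudo-distance $\lim_\omega|g_n^{-1}g'_n|/d_n$, modulo sequences at distance $0$. The class of $(g_n)$ is denoted by $[g_n]$, and the basepoint is $o=[1]$. Left multiplication by any such sequence is an isometry.

\subsection{Rational nilpotent groups}
A finite-dimensional nilpotent Lie algebra $\fu$ over $\Q$ determines a discrete group $U=\exp\fu$ through the Baker--Campbell--Hausdorff formula. We will use the corresponding capital letter for the group of a subalgebra. Subalgebras correspond to divisible subgroups, and ideals to divisible normal subgroups.
\par
By a $U$-module we mean a $\Q[U]$-module. We will say that $Y\in\fu$ \emph{acts trivially} on it if $\exp(tY)$ does for all $t\in\Q$. Such elements form an ideal of $\fu$.

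\begin{lemma}\label{conj:lem}
Let $\fv$ be an ideal of codimension one in $\fu$, and let $\fn_1,\dots,\fn_r$ be ideals of $\fv$. Suppose that the $U$-module $S$ has a finite filtration by $V$-submodules such that some $\fn_l$ acts trivially on each factor. Then it has such a filtration by $U$-submodules.
\end{lemma}

\begin{proof}
Write $\fu=\fv\oplus\Q x$ and $D=\dim\fu$. The ideal $\bar\fn_l$ of $\fu$ generated by $\fn_l$ is the sum of the spaces $\Ad(\exp tx)\fn_l$, for $t\in\Q$. As $\Ad(\exp tx)$ is a polynomial in $t$ of degree less than $D$, any $D$ distinct values of $t$ suffice.
\par
Translate the given filtration by $\exp(tx)$ for $t=1,\dots,rD$, and take a common refinement. Given a factor of the refinement, for each $t$ some $\Ad(\exp tx)\fn_{l(t)}$ acts trivially on it. Some $l$ occurs $D$ times, so $\bar\fn_l$ acts trivially. Hence $S$ is annihilated by a finite product of augmentation ideals of the groups $\bar N_l$. Applying these ideals to $S$ one at a time gives the required filtration, because each $\bar N_l$ is normal in $U$.
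\end{proof}

\begin{lemma}\label{homology:lem}
Let $\fn$ be an ideal of $\fu$, and let $K$ be a normal subgroup of $U$ acting trivially on the $U$-module $S$. Then each $H_q(N;S)$ has a finite filtration by $U$-submodules such that $K$ acts trivially on the factors.
\end{lemma}

\begin{proof}
We argue by induction on $\dim\fn$. If $\fn\neq 0$, it contains a non-zero subspace $\mathfrak z$ which is central in $\fu$. By centrality, $U$ acts on $H_b(Z;S)$ only through its action on $S$, so $K$ acts trivially on it. Now apply the inductive hypothesis in $U/Z$ to the terms $H_a(N/Z;H_b(Z;S))$ of the Hochschild--Serre spectral sequence.
\end{proof}

The last lemma will play the role of the iterated commutators in~\cite{Ve}.

\begin{lemma}\label{ore:lem}
Let $\Gamma$ be a nilpotent group and $x\in\Gamma$. Each element of $\Z[\Gamma/\langle x\rangle]$ is annihilated by a product of elements of the form $y-1$, with $y$ conjugate to $x$.
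\end{lemma}

\begin{proof}
The subgroup $\langle x\rangle$ is subnormal, and we argue by induction on its defect. If $\Gamma=\langle x\rangle$, then $x-1$ works. Otherwise let $\Gamma_1$ be the normal closure of $x$. As a $\Gamma_1$-module, $\Z[\Gamma/\langle x\rangle]$ is a direct sum of modules $\Z[\Gamma_1/\langle x'\rangle]$, where $x'$ is conjugate to $x$ and has smaller defect in $\Gamma_1$. By induction we can annihilate the finitely many non-zero components of our element one after the other. We only use elements of $\Z[\Gamma_1]$, so a component which is zero remains zero.
\end{proof}

\section{Coset complexes}

Throughout the section $A$ is a finite-dimensional real vector space. The linear part of an affine function $f$ on $A$ is denoted by $f'\in A^*$.
\par
The definition below is meant to capture the following picture. The cone of $G$ contains many translates of a copy of $A$, and a root element of $E$ fixes a half-space of this copy. The half-space depends on the weight of the element and on its size.

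\begin{defn}
A \emph{walled algebra} is a finite-dimensional nilpotent Lie algebra $\fu=\bigoplus\fu_f$ over $\Q$, graded by the additive group of affine functions on $A$. The non-zero elements of $\fu_f$ are said to have \emph{weight} $f'$. For $a\in A$ set $\fu_a=\bigoplus_{f(a)\geq 0}\fu_f$. The \emph{coset complex} of $\fu$ is
$$X(\fu)=(U\times A)/\!\sim,\qquad (u,a)\sim(uu',a)\ \text{ for } u'\in U_a.$$
For $B\subseteq A$ we denote by $X(\fu)_B$ the preimage of $B$ under the projection to $A$.
\end{defn}

We subdivide $A$ into compact convex cells, in a locally finite way, so that each of the finitely many affine functions under consideration has constant sign on each open cell $\sigma$. Then $U_a=U_\sigma$ is constant on $\sigma$, and $X(\fu)$ is a CW complex with a left action of $U$. Its cellular chain complex is $\bigoplus_\sigma\Q[U/U_\sigma]$. Graded subalgebras of $\fu$ are walled algebras as well.
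\par
By an \emph{open polyhedron} we mean a set $O=\{g_1<0,\dots,g_r<0\}$ given together with the affine functions $g_i$, where $r\geq 0$. We set
$$F(O)=\mathrm{span}(g_1',\dots,g_r'),\qquad H_p(\fu,O)=H_p\big(X(\fu),X(\fu)_{A\setminus O}\big).$$
The relative cellular chains here are those lying over $O$. Notice that for $r=0$ we get $H_p(X(\fu))$.

\begin{lemma}\label{tame:lem}
Suppose that the weights of a homogeneous basis of $\fu/[\fu,\fu]$ are linearly independent modulo $F(O)$. Then $H_p(\fu,O)\cong H_p(A,A\setminus O)$, with trivial action of $U$, and this vanishes for $p<\dim F(O)$.
\end{lemma}

\begin{proof}
There is $v\in A$ on which $F(O)$ vanishes and the given weights, hence all weights of $\fu$, are positive. The maps $(u,a)\mapsto(u,a+tv)$, $t\geq 0$, are well defined and preserve the pair. For large $t$ they move any given compact set into the region where $U_a=U$, which is contained in the image of the section $a\mapsto(1,a)$. So this section and the $U$-invariant projection to $A$ induce inverse isomorphisms in homology.
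\par
For the last statement we divide $A$ by the annihilator of $F(O)$, so that $\dim A=\dim F(O)$. We may assume $O\neq\emptyset$. If $O$ is bounded, the relative homology is concentrated in degree $\dim A$. Otherwise there is $w$ with $g_i'(w)\geq 0$ for all $i$ and $g_i'(w)>0$ for some $i$. Translating along $w$ preserves $A\setminus O$ and eventually moves each compact set into it, so the relative homology vanishes.
\end{proof}

\subsection{Small modules}
For a subspace $W\subseteq A^*$, let $\fn_W(\fu)$ be the subalgebra generated by the homogeneous elements whose weight is not in $W$. It is a graded ideal, since bracketing with an element of weight in $W$ preserves the set of generators. Only finitely many ideals arise in this way.

\begin{defn}
Let $F\subseteq A^*$ be a subspace. A $U$-module is \emph{$(F,p)$-small} if it has a finite filtration by submodules such that, for each factor, there is $W\supseteq F$ with $\dim W\leq p$ for which $\fn_W(\fu)$ acts trivially on the factor.
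\end{defn}

Being $(F,p)$-small passes to submodules, quotients and extensions.

\begin{thm}\label{small:thm}
For each walled algebra $\fu$ and each open polyhedron $O$, the $U$-module $H_p(\fu,O)$ is $(F(O),p)$-small.
\end{thm}

\begin{proof}
We argue by induction on $\dim\fu$. Set $M=H_p(\fu,O)$ and $F=F(O)$. Choose homogeneous elements $x_1,\dots,x_r$ which project to a basis of $\fu/[\fu,\fu]$, and let $\beta_1,\dots,\beta_r$ be their weights. If the $\beta_i$ are linearly independent modulo $F$, which includes the case $\fu=0$, we conclude by Lemma~\ref{tame:lem} with $W=F$. So suppose that they are not.
\par\smallskip
\noindent{\bf Step 1. Removing one generator.}
Fix $i$, let $f$ be the degree of $x_i$, and let $\fv_i$ be the graded ideal spanned by $[\fu,\fu]$ and the $x_l$ with $l\neq i$. Set $O'=O\cap\{f<0\}$, and let $M_i$ be the kernel of the natural map $M\to H_p(\fu,O')$.
\par
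Over $O'$ we have $\fu_a\subseteq\fv_i$, and therefore
$$H_p(\fu,O')=\Q[U]\otimes_{\Q[V_i]}H_p(\fv_i,O').$$
By induction $H_p(\fv_i,O')$ is $(F+\R\beta_i,p)$-small. If $W$ contains $\beta_i$, then $\fn_W(\fv_i)=\fn_W(\fu)$ is an ideal of $\fu$, so it still acts trivially on a factor after inducing to $U$. Hence $M/M_i$ is $(F,p)$-small.
\par
Over $O\setminus O'$ we have $x_i\in\fu_a$, so $V_i/(V_i)_a\to U/U_a$ is a bijection. By the exact sequence of a triple, each element of $M_i$ is represented by a relative cycle lying over $O\setminus O'$. Such a cycle comes from $X(\fv_i)$. Thus, as a $V_i$-module, $M_i$ is a subquotient of $H_p(\fv_i,O)$, which is $(F,p)$-small by induction. By Lemma~\ref{conj:lem}, $M_i$ has a finite filtration by $U$-submodules such that on each factor some $\fn_W(\fv_i)$ acts trivially, where $W\supseteq F$ and $\dim W\leq p$.
\par\smallskip
\noindent{\bf Step 2. Comparing the generators.}
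Set $M_0=\bigcap_iM_i$. The quotient $M/M_0$ embeds in $\bigoplus M/M_i$, so it is enough to show that $M_0$ is $(F,p)$-small. Take a common refinement of the $r$ filtrations induced on $M_0$, and let $S$ be a factor. For each $i$ there is $W_i\supseteq F$, of dimension at most $p$, such that $\fn_{W_i}(\fv_i)$ acts trivially on $S$.
\par
If some $x_i$ acts trivially on $S$, then so does $\fn_{W_i}(\fu)$, because $\fu=\fv_i\oplus\Q x_i$. Suppose that no $x_i$ acts trivially. Then $\beta_l\in W_i$ whenever $l\neq i$, as $x_l\in\fv_i$. By our assumption we can choose $i$ such that $\beta_i$ is in the span of $F$ and the other $\beta_l$. For this $i$ we get $\beta_i\in W_i$, so that $\fn_{W_i}(\fu)=\fn_{W_i}(\fv_i)$ acts trivially on $S$.
\end{proof}

We will also need a version for closed polyhedra.

\begin{cor}\label{closed:cor}
Let $P=\{g_1\geq 0,\dots,g_q\geq 0\}$. Then $H_i(X(\fu)_P)$ has a finite filtration such that on each factor some $\fn_W(\fu)$ acts trivially, where either $\dim W<i+q$, or $\dim W=i+q$ and $W$ contains $g_1',\dots,g_q'$.
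\end{cor}

\begin{proof}
For $I\subseteq\{1,\dots,q\}$ set $O_I=\{g_l<0\text{ for }l\in I\}$, and let $C(O_I)$ be the complex of relative chains over $O_I$. The alternating sums of the quotient maps give a sequence
$$0\to C_*(X(\fu)_P)\to C(O_\emptyset)\to\bigoplus_{|I|=1}C(O_I)\to\dots\to\bigoplus_{|I|=q}C(O_I)\to 0.$$
It is exact: over a cell not in $P$ it is the augmented cochain complex of the simplex on the indices $l$ with $g_l<0$. So $H_i(X(\fu)_P)$ is filtered by subquotients of the modules $H_{i+|I|}(\fu,O_I)$, and Theorem~\ref{small:thm} applies.
\end{proof}

\section{A sphere in the model}

\begin{conv}
From now on we fix $k\geq 2$, positive real numbers $\lambda_0,\dots,\lambda_k$ and an integer $s\geq 1$. We set
$$A=\Big\{a\in\R^{k+1}:\sum\lambda_ja_j=0\Big\},\qquad\Delta=\{a\in A:a_j\leq 1\text{ for all }j\}.$$
\end{conv}

Notice that $\Delta$ is a $k$-simplex with $0$ in its interior, and that any $k$ of the coordinates $a_0,\dots,a_k$ are linearly independent in $A^*$. For $m\in\N^{k+1}$ set $|m|=\sum m_j$ and
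$$f_m(a)=\sum_j m_j(a_j-1).$$
The map $m\mapsto f_m$ is additive and injective, so a finite-dimensional nilpotent rational Lie algebra graded by $\N^{k+1}$ is a walled algebra. An example is the free $s$-step nilpotent Lie algebra $\mathfrak f$ on $\xi_0,\dots,\xi_k$, where the degree of $\xi_j$ is the $j$-th basis vector.

\subsection{Simple connectivity}
We will pass to a central extension of $\mathfrak f$ using the following result. The fact that the colimit of groups is a central extension is due to Abels~\cite[\S4.4]{Ab}, and its identification is due to Cornulier and Tessera~\cite[\S9]{CT2}.

\begin{thm}[\cite{Ab,CT2}]\label{abels:thm}
Let $\mathfrak f$ be a finite-dimensional nilpotent Lie algebra over $\Q$, graded by a real vector space. Suppose that no segment joining two (possibly equal) weights of $\mathfrak f/[\mathfrak f,\mathfrak f]$ contains $0$. For each convex cone $C$ not containing $0$, let $\mathfrak f_C$ be the sum of the weight spaces with weight in $C$, and let $\fu$ be the colimit of the Lie algebras $\mathfrak f_C$ under inclusions. Then $\fu\to\mathfrak f$ is a central extension whose kernel has weight $0$, and $\exp\fu$ is the colimit of the groups $\exp\mathfrak f_C$.
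\end{thm}

As $k\geq 2$, the theorem applies to our $\mathfrak f$, graded by $A^*$. The resulting algebra $\fu$ inherits the grading by $\N^{k+1}$. It is generated by elements of non-zero weight, so its part of weight $0$ lies in $[\fu,\fu]$ and it has the same abelianization as $\mathfrak f$. Hence $\fu$ is nilpotent, generated by $\xi_0,\dots,\xi_k$, and finite-dimensional. Also $\fu_C=\mathfrak f_C$ for each $C$.

\begin{conv}
In the rest of the paper $\fu$ is this algebra, $X=X(\fu)$ and $x_j=\exp\xi_j$.
\end{conv}

\begin{lemma}\label{sc:lem}
$X$ is simply connected.
\end{lemma}

\begin{proof}
The action of $U$ on $X$ has the simply connected strict fundamental domain $A$. So it suffices to show that the natural map $\Lambda\to U$ is an isomorphism, where $\Lambda$ is the colimit of the groups $U_\sigma$ over the cells of $A$ (see~\cite[Chapter II.12]{BH}).
\par
Let $C\subseteq A^*$ be a convex cone not containing $0$. Some vector of $A$ is positive on the finitely many weights in $C$, so the convex set $\{a:U_C\subseteq U_a\}$ is non-empty. By connectedness, the map $U_C\to U_a\to\Lambda$ does not depend on the point $a$ in this set. These maps are compatible with inclusions of cones, so by Theorem~\ref{abels:thm} they give a section $U\to\Lambda$.
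\par
We are left to show that the section is onto. Given $a\in A$, let $C=\{\beta:\beta(a)>0\}$. Then $U_a\subseteq U_{ta}\subseteq U_C$ for all $t\geq 1$, and $U_{ta}=U_C$ for large $t$. So the image of $U_a$ in $\Lambda$ is contained in that of $U_C$.
\end{proof}

\subsection{A cycle}
No $f_m$ with $m\neq0$ is non-negative at an interior point of $\Delta$. Hence we can take $\Delta$ to be a cell, with trivial stabilizer. Let $u\mapsto\bar u\in\Q^{k+1}$ be the abelianization map of $U$, and write $t_j$ for the image of $x_j$ in the group ring $\Z[\Q^{k+1}]$, which is an integral domain.

\begin{defn}
The \emph{degree} of an integral cellular $k$-cycle of $X$ is $\sum_u n_u[\bar u]\in\Z[\Q^{k+1}]$, where $n_u$ is the coefficient of the cell $u\Delta$.
\end{defn}

As $X$ is $k$-dimensional, this defines a $U$-equivariant map $H_k(X;\Z)\to\Z[\Q^{k+1}]$.

\begin{lemma}\label{cycle:lem}
There is an integral $k$-cycle in $X$ of degree $\prod_j(t_j-1)^{n_j}$, with all $n_j\geq 1$.
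\end{lemma}

\begin{proof}
Write $\partial\Delta=\sum_j\tau_j$, where $\tau_j$ is supported on the facet $a_j=1$. This facet is fixed by $x_j$, so $\Z[U]\tau_j$ is a quotient of $\Z[U/\langle x_j\rangle]$. By Lemma~\ref{ore:lem} we can choose $\theta_0,\dots,\theta_k$ successively so that $\theta_j$ annihilates $\theta_{j-1}\cdots\theta_0\tau_j$ and is a non-empty product of elements $y-1$ with $y$ conjugate to $x_j$. Then $\theta_k\cdots\theta_0\Delta$ is the required cycle.
\end{proof}

\subsection{Homology below the top degree}
For $J\subseteq\{0,\dots,k\}$ we have $\fu=\fn^J\rtimes\fu^J$, where $\fu^J$ is the sum of the $\fu_m$ with $m$ supported in $J$, and $\fn^J$ is the sum of the others. The subalgebra $\fu^J$ is generated by the $\xi_j$ with $j\in J$, while $\fn^J$ is the ideal generated by the $\xi_j$ with $j\notin J$.

\begin{defn}
$\calS_d$ is the class of $U$-modules having a finite filtration such that on each factor some $\fn^J$ with $|J|\leq d$ acts trivially.
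\end{defn}

The class $\calS_d$ is closed under submodules, quotients and extensions. By Lemma~\ref{homology:lem} it is also preserved by $H_q(N;-)$ for each ideal $\fn$. Since $\fn^{J\cup J'}\subseteq\fn^J\cap\fn^{J'}$, the tensor product of a module in $\calS_d$ and a module in $\calS_e$ is in $\calS_{d+e}$.
\par
If $W\subseteq A^*$ has dimension at most $p<k$, then it contains at most $p$ of the coordinates $a_j$. So Theorem~\ref{small:thm} gives
$$H_p(X)\in\calS_p\quad\text{for }p<k.\eqno(1)$$
This is not quite enough to control iterated Whitehead products, and we need to gain one.

\begin{prop}\label{sharp:prop}
$H_p(X)\in\calS_{p-1}$ for $1\leq p<k$.
\end{prop}

The idea is that a class on which $p$ generators act non-trivially has to involve a further element whose weight is in the span of their weights. Such an element is a sum of brackets, and this makes the class a boundary modulo $\calS_{p-1}$.

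\begin{proof}
Set $M=H_p(X)$.
\par\smallskip
\noindent{\bf Step 1. Reduction to equivariant homology.}
We claim that it is enough to prove that $H_p^N(X)\in\calS_{p-1}$ whenever $N=N^J$ with $|J|=p$. Here $H^N_*$ denotes the homology of the Borel construction, which is a $U/N$-module.
\par
Assume this, and consider the spectral sequence $H_a(N;H_b(X))\Rightarrow H^N_{a+b}(X)$. By $(1)$, the terms with $b<p$ are in $\calS_{p-1}$. Hence the module of coinvariants $M_N$ is in $\calS_{p-1}$, for each such $N$.
\par
Suppose now that $M\notin\calS_{p-1}$. In a filtration of $M$ given by $(1)$, consider the topmost factor $M'/M''$ which is not in $\calS_{p-1}$. Then $M/M'\in\calS_{p-1}$, and some $N=N^J$ with $|J|=p$ acts trivially on $M'/M''$. The exact sequence
$$H_1(N;M/M')\to M'_N\to M_N$$
shows that $M'_N\in\calS_{p-1}$. But $M'/M''$ is a quotient of $M'_N$, a contradiction.
\par\smallskip
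\noindent{\bf Step 2. A chain model.}
Fix $J$ with $|J|=p$, and set $\fn=\fn^J$ and $X^J=X(\fu^J)$. Let $W$ be the span of the coordinates $a_j$, $j\in J$. As $p<k$, it has dimension $p$ and contains no other coordinate. It follows that $\fn=\fn_W(\fu)$.
\par
For each cell $\sigma$ we have $U_\sigma=N_\sigma\rtimes U^J_\sigma$. By Shapiro's lemma, $H^N_*(X)$ is computed, as a $U^J$-module, by the total complex of
$$\bigoplus_\sigma\Q[U^J]\otimes_{\Q[U^J_\sigma]}C_*(N_\sigma),$$
where $C_*(N_\sigma)$ is the bar complex and $U^J_\sigma$ acts on it by conjugation. For a nilpotent Lie algebra over $\Q$, the bar complex of the group and the Chevalley--Eilenberg complex of the algebra are related by quasi-isomorphisms which are natural for homomorphisms~\cite[\S5]{SW}. So we may replace $C_*(N_\sigma)$ by $\bigwedge^*\fn_\sigma$.
\par
Filter $\bigwedge^*\fn$ by the total degree $|m|$. This filtration is finite and compatible with the differential, and conjugation acts trivially on its factors. So it suffices to show that the homology in degree $p$ of the associated graded complex is in $\calS_{p-1}$.
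\par
Choose a homogeneous basis of $\fn$, and let $f_e$ be the degree of the basis vector $e$. For a set $T$ of basis vectors, let $e_T$ be their wedge product and set $P_T=\{f_e\geq 0\text{ for all }e\in T\}$. The associated graded complex is the total complex of
$$\bigoplus_T C_*(X^J_{P_T})\otimes e_T.$$
One differential is the cellular one. The other is the Chevalley--Eilenberg differential, combined with the inclusions between the sets $P_T$. We get a spectral sequence of $U^J$-modules with
$$E^1_{q,i}=\bigoplus_{|T|=q}H_i(X^J_{P_T})\otimes e_T,$$
and we want to show that $E^2_{q,p-q}\in\calS_{p-1}$ for each $q$. For $q=0$ we have $H_p(X^J)=0$ by Lemma~\ref{tame:lem}, so assume $q\geq 1$. We will say that $T$ is \emph{inner} if all its elements have weight in $W$, and \emph{outer} otherwise.
\par\smallskip
\noindent{\bf Step 3. Outer summands are in $\calS_{p-1}$.}
Let $T$ be outer with $|T|=q$. By Corollary~\ref{closed:cor}, $H_{p-q}(X^J_{P_T})$ is filtered by factors on which some $\fn_{W'}(\fu^J)$ acts trivially. Here either $\dim W'<p$, or $\dim W'=p$ and $W'$ contains a weight outside $W$. In both cases $a_j\notin W'$ for some $j\in J$. Therefore $\fn^{J\setminus\{j\}}$ acts trivially on the factor.
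\par\smallskip
\noindent{\bf Step 4. Inner summands are boundaries modulo outer ones.}
Let $T$ be inner with $|T|=q$, and write $e_T=\pm z\wedge e_{T'}$ with $z\in T$. As $\fn$ is generated by elements of weight outside $W$, we have
$$z=\sum_l c_l[u_l,v_l],$$
where $c_l\in\Q$ and $u_l,v_l$ are basis vectors with $f_{u_l}+f_{v_l}=f_z$ and with weights outside $W$. Set $T_l=T'\cup\{u_l,v_l\}$, so that $P_{T_l}\subseteq P_T$.
\par
We claim that the inclusion $X^J_{P_{T_l}}\to X^J_{P_T}$ is a homotopy equivalence. Choose $w\in A$ on which $W$ vanishes and with $f'_{u_l}(w)=1$. The map $a\mapsto a-f_{u_l}(a)w$ sends $P_T$ into $P_{T_l}$, since at the image point $f_{u_l}=0$ and $f_{v_l}=f_z\geq0$, while the functions $f_e$ with $e\in T$ are unchanged. The straight-line homotopy from this map to the identity preserves both convex sets. It lifts to $X^J$ because all weights of $\fu^J$ are in $W$, so that $U^J_a$ is constant in the direction $w$. This proves the claim.
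\par
Given $y\in H_{p-q}(X^J_{P_T})$, let $y_l$ be the corresponding class over $P_{T_l}$. Then
$$d^1\Big(\sum_l c_l\,y_l\otimes u_l\wedge v_l\wedge e_{T'}\Big)=\pm\,y\otimes e_T+\text{(outer terms)},$$
because each term which does not come from the bracket $[u_l,v_l]$ still contains $u_l$ or $v_l$. So $E^1_{q,p-q}/\mathrm{im}\,d^1$ is a quotient of the sum of the outer summands. By Step 3 it is in $\calS_{p-1}$, and so is its submodule $E^2_{q,p-q}$.
\end{proof}

\subsection{From the cycle to a sphere}
By Lemma~\ref{sc:lem}, $U$ acts on the homotopy groups of $X$. The following argument is in the spirit of Serre's theory of classes~\cite{Se}, except that we keep track of the index of the class.

\begin{lemma}\label{hurewicz:lem}
The cokernel of the Hurewicz map $\pi_k(X)\otimes\Q\to H_k(X)$ is in $\calS_{k-2}$.
\end{lemma}

\begin{proof}
Write $\pi_l=\pi_l(X)\otimes\Q$, and let $X[i]$ be the $i$-th stage of a functorial Postnikov tower of $X$, on which $U$ acts. The rational homology of an Eilenberg--MacLane space is the free graded commutative algebra on its rational homotopy. So, by the Serre spectral sequences of the tower, $H_n(X[i])$ has a finite filtration by subquotients of modules
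$$\pi_{l_1}\otimes\dots\otimes\pi_{l_r},\qquad 2\leq l_t\leq i,\quad l_1+\dots+l_r=n.$$
If $n>i$ then $r\geq 2$. Hence, if $\pi_l\in\calS_{l-1}$ for $2\leq l\leq i$, then $H_n(X[i])\in\calS_{n-2}$ for all $n>i$.
\par
The relative Hurewicz theorem gives the exact sequence
$$H_{i+2}(X[i])\to\pi_{i+1}\to H_{i+1}(X)\to H_{i+1}(X[i]).$$
Starting from the contractible space $X[1]$ and using Proposition~\ref{sharp:prop}, we get inductively that $\pi_l\in\calS_{l-1}$ for $2\leq l<k$. For $i=k-1$ the sequence embeds the cokernel in $H_k(X[k-1])$, which is in $\calS_{k-2}$.
\end{proof}

\begin{prop}\label{sphere:prop}
There are a based map $\Sigma:S^k\to X$, with basepoint $(1,0)\in X$, and $q\in\Q^{k+1}$ with all $q_j\neq 0$, such that the coefficient of $[q]$ in the degree of $\Sigma$ is non-zero.
\end{prop}

\begin{proof}
On each factor of a module in $\calS_{k-2}$ some $x_j$ acts trivially. So the cokernel in Lemma~\ref{hurewicz:lem} is annihilated by a product $\eta$ of elements $x_j-1$. Apply $\eta$ to the cycle given by Lemma~\ref{cycle:lem}. A non-zero multiple of the resulting class is represented by a sphere. Its degree is a non-zero multiple of $\prod_j(t_j-1)^{q_j}$, for some integers $q_j\geq 1$, and $[q]$ is the leading monomial of this polynomial.
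\end{proof}

\section{Spheres in the cone}

Let $\alpha_0,\dots,\alpha_k$ be the vertices of a simplex as in Theorem~\ref{main:thm}. The linear relations between them are the multiples of a single relation $\sum\lambda_j\alpha_j=0$, with all $\lambda_j>0$. We use the previous section with these $\lambda_j$, and with $s$ the nilpotency class of $\fe$.
\par
The map $(\alpha_0,\dots,\alpha_k)$ sends $\fh$ onto $A$. Fix a linear section $H:A\to\fh$. Let $\zeta_j,\phi_j,c_j$ be given by Lemma~\ref{cocycle:lem} for $\alpha_j$.

\subsection{Mapping the model to the cone}
The assignment $\xi_j\mapsto\zeta_j$ defines a homomorphism $\iota:\fu\to\mathfrak f\to\fe$, which sends $\fu_m$ into the weight space of $\sum m_j\alpha_j$. For $\eps>0$, let $\iota^\eps_n:U\to E$ be the group homomorphism induced by the Lie algebra homomorphism equal to $e^{\eps|m|d_n}\iota$ on $\fu_m$. Set $\gamma_n(a)=\exp(d_nH(a))$ and
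$$\Psi_\eps(u,a)=[\iota^\eps_n(u)\,\gamma_n(\eps a)].$$

\begin{lemma}\label{psi:lem}
$\Psi_\eps$ is a well-defined continuous map $X\to\Cone(G)$ which sends $(1,0)$ to $o$. As $\eps\to0$, it converges to the constant map $o$ uniformly on compact sets.
\end{lemma}

\begin{proof}
By $(L_1)$ we have $|\iota^\eps_n(u)|\leq L_u(\eps d_n+1)$, with $L_u$ depending only on $u$. Also $|\gamma_n(\eps a)|\leq L\eps d_n\|a\|$. So the formula defines a point of the cone, at distance at most $\eps(L_u+L\|a\|)$ from $o$. The last statement follows, since a compact set meets finitely many cells.
\par
Let $u\in U_a$, and write $\log u=\sum Y_m$ with $Y_m\in\fu_m$ and $f_m(a)\geq 0$. The logarithm of $\gamma_n(\eps a)^{-1}\iota^\eps_n(u)\gamma_n(\eps a)$ is
$$\sum_m e^{\eps|m|d_n}\Ad\big(\exp(-\eps d_nH(a))\big)\iota(Y_m)\in\fe.$$
The $m$-th term has norm at most $e^{-\eps d_nf_m(a)}$ times a polynomial in $d_n$. By $(L_1)$, this conjugate has length $O(\log d_n)$. Therefore $\Psi_\eps$ respects the equivalence relation defining $X$.
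\par
As left translations are isometries, continuity reduces to that of $a\mapsto[\gamma_n(a)]$. Let $a,a'$ vary in a bounded set. By the Baker--Campbell--Hausdorff formula in $\fh$, we have $\gamma_n(a)^{-1}\gamma_n(a')=\exp\sum_iY_i$, where $Y_i$ is a combination of brackets of length $i$, each of which involves $d_nH(a'-a)$. So $\|Y_i\|\leq Ld_n^i\|a-a'\|$. By $(L_2)$, the distance between $[\gamma_n(a)]$ and $[\gamma_n(a')]$ is at most $L\sum_i\|a-a'\|^{1/i}$.
\end{proof}

\subsection{Measuring the degree}
Let $q$ be as in Proposition~\ref{sphere:prop}. We now construct a map from the cone to the sphere $\Delta/\partial\Delta$ which only sees the cells $u\Delta$ with $\bar u=q$, and only at the scale $\eps$.

\begin{lemma}\label{phi:lem}
For each $\eps>0$ there is a continuous based map $\Phi_\eps:\Cone(G)\to\Delta/\partial\Delta$ such that
\begin{enumerate}
\item $\Phi_\eps\Psi_\eps(u,a)=a$ if $\bar u=q$ and $a$ is in the interior of $\Delta$, while $\Phi_\eps\Psi_\eps(u,a)$ is the basepoint otherwise,
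\item $\Phi_\eps\Psi_{\eps'}$ is constant for $\eps'\neq\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=[g_n]$ set
$$h_j(x)=\lim_\omega\frac{\alpha_j(g_n)}{d_n},\qquad r_j(x)=\lim_\omega\frac{1}{d_n}\log\Big(|c_j(g_n)-q_je^{\eps d_n}|+e^{\alpha_j(g_n)}\Big).$$
By Lemma~\ref{cocycle:lem}, for all $g,g'\in G$ we have
$$|c_j(gg')-c_j(g)|+e^{\alpha_j(gg')}\leq e^{\alpha_j(g)}e^{L|g'|+L}.\eqno(2)$$
So $h_j$ and $r_j$ are well-defined Lipschitz functions. We have $h_j\leq r_j$, and $h=(h_0,\dots,h_k)$ takes values in $A$.
\par
Inequality $(2)$ also shows that $r_j$ is locally constant on the set $\{h_j<r_j\}$. Indeed, moving $x$ by less than $\delta$ changes the expression inside the logarithm by at most $e^{(h_j(x)+L\delta+o(1))d_n}$ along $\omega$, and this is negligible if $h_j(x)+L\delta<r_j(x)$.
\par
Let $\Omega$ be the open set where $r_j<\eps$ for all $j$. On $\Omega$ the point $h/\eps$ is in the interior of $\Delta$. Define $\Phi_\eps$ to be $h/\eps$ on $\Omega$, and the basepoint elsewhere. If $x$ is in the frontier of $\Omega$, then $r_j(x)=\eps$ for some $j$, and $r_j$ is not locally constant at $x$. Hence $h_j(x)=\eps$, that is, $h(x)/\eps\in\partial\Delta$. So $\Phi_\eps$ is continuous. It is based because $r_j(o)=\eps$.
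\par
Consider now $x=\Psi_{\eps'}(u,a)$, for any $\eps'>0$. By Lemma~\ref{cocycle:lem}, its defining sequence satisfies
$$\alpha_j(g_n)=\eps'd_na_j,\qquad c_j(g_n)=\bar u_je^{\eps'd_n}.$$
Recall that $q_j\neq 0$. If $\eps'\neq\eps$ or $\bar u_j\neq q_j$, then $|c_j(g_n)-q_je^{\eps d_n}|$ is eventually at least a positive multiple of $e^{\eps d_n}$, so $x\notin\Omega$. If $\eps'=\eps$ and $\bar u=q$, then $r_j(x)=h_j(x)=\eps a_j$ for all $j$. Both properties follow.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $\mathbb{E}$ be the $k$-dimensional Hawaiian earring, that is, the union of spheres $S_1,S_2,\dots$ of dimension $k$ which meet in a single point and whose diameters tend to $0$. As $k\geq 2$, the degrees of the retractions $\rho_i:\mathbb E\to S_i$ give an isomorphism $\pi_k(\mathbb E)\cong\Z^\N$, by~\cite{EK}.
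\par
Let $\Sigma$ be as in Proposition~\ref{sphere:prop}, and let $D\neq 0$ be the coefficient of $[q]$ in its degree. Define $\Theta:\mathbb E\to\Cone(G)$ to be $\Psi_{1/i}\Sigma$ on $S_i$. It is continuous by Lemma~\ref{psi:lem}. By Lemma~\ref{phi:lem}, $\Phi_{1/i}\Theta$ is the composition of $\rho_i$ with a map $S_i\to\Delta/\partial\Delta$ of degree $D$. Therefore the composition
$$\Z^\N\cong\pi_k(\mathbb E)\xrightarrow{\ \Theta_*\ }\pi_k(\Cone(G))\longrightarrow H_k(\Cone(G);\Z)\xrightarrow{((\Phi_{1/i})_*)_i}\Z^\N$$
is multiplication by $D$. In particular it is injective, and the image of $\Theta_*$ is the required subgroup.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:cor}]
The cone has cardinality at most $2^{\aleph_0}$, and a continuous map from a sphere or a simplex is determined by its values on a countable set. So both groups have cardinality at most $2^{\aleph_0}$.
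\par
Let $0$ be in the convex hull of the principal weights $\alpha_0,\dots,\alpha_k$, with $k$ minimal. By Carath\'eodory's theorem they are affinely independent, and by minimality $0$ is in the relative interior of their convex hull. For $k\geq 2$ we conclude by Theorem~\ref{main:thm}. The case $k=1$ is the main result of~\cite{Ve}, which is stated for $d_n=n$. For a general scaling sequence, round the $d_n$ to integers and push $\omega$ forward by $n\mapsto d_n$. The cone with scaling $n$ for this ultrafilter embeds isometrically in $\Cone(G)$, compatibly with the projections to the cones of the quotient $\mathrm{SOL}_\alpha$ used in~\cite{Ve}. Alternatively, one can argue directly: Lemmas~\ref{cycle:lem}, \ref{psi:lem} and~\ref{phi:lem} hold for $k=1$ with $\fu=\mathfrak f$. The cycle of Lemma~\ref{cycle:lem} is then represented by a based loop, since $X(\mathfrak f)$ is connected. The infinite concatenations of its images under the maps $\Psi_{1/i}$, one for each subset of indices $i$, are distinguished in homology by the maps $\Phi_{1/i}$.
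\end{proof}

\end{document}
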